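\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{$\bullet$ Step #1.}\ }

\title{\bf First hitting time and place for even-order pseudo-processes:
a short derivation of the multipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X(t))_{t\ge0}$ be the pseudo-process driven by
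$\partial u/\partial t=(-1)^{1+N/2}\partial^Nu/\partial x^N$, with $N$ even.
Lachal computed the joint distribution of the first hitting time and place of a
half-line, and showed that the place is a combination of derivatives of a Dirac
mass. We give a short and self-contained proof of this theorem, with the same
definition of the distributions by dyadic sampling. It combines Wald's identity
with an $L^2$ bound on the overshoot, obtained by completing a square. The joint
distribution of the pseudo-process and its maximum follows, and the argument
applies equally to the exit from a bounded interval.
\end{abstract}

{\footnotesize\noindent\textsc{AMS subject classifications:} primary 60G20;
secondary 60J25, 60G40.}

{\small\tableofcontents}

\section{Introduction}

Fix an even integer $N=2d\ge2$ and put $\kappa_N=(-1)^{d+1}$. The equation
\[
\frac{\partial u}{\partial t}=\kappa_N\frac{\partial^Nu}{\partial x^N}
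\qquad\text{has the fundamental solution}\qquad
p(t;y)=\frac1{2\pi}\int_\R e^{-i\omega y-t\omega^N}\,\dd\omega .
\]
This kernel has integral one, but it changes sign if $N>2$. The pseudo-process
$X$ started at $x=x_0$ is the family of finite signed measures
\begin{equation}\label{fdd}
\P_x\{X(t_1)\in\dd x_1,\dots,X(t_k)\in\dd x_k\}
=\prod_{l=1}^kp(t_l-t_{l-1};x_l-x_{l-1})\,\dd x_l,
\end{equation}
where $0=t_0<t_1<\dots<t_k$. We are interested in
\[
\tau_a^+=\inf\{t:X(t)>a\},\quad \tau_a^-=\inf\{t:X(t)<a\},\quad
M(t)=\max_{s\le t}X(s),\quad m(t)=\min_{s\le t}X(s).
\]
Their distributions are defined by observing $X$ at the times $k/2^n$ and letting
$n\to\infty$. The total variation of~\eqref{fdd} grows exponentially with $k$ when
$N>2$, so the existence of this limit is the main issue.

The earlier work most relevant here is the following (see~\cite{survey} for a
survey).
\begin{itemize}
\item \emph{The maximum.} The study of $X$ goes back to Krylov~\cite{kry} and
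Hochberg~\cite{hoch}. Formulas for $M(t)$ are given in~\cite{hoch,la03}, and for
$(X(t),M(t))$ with $N=3,4$ in~\cite{bor}.

\item \emph{Hitting time and place, $N=4$.} Nishioka~\cite{nish1,nish2}
introduced the dyadic definition and found that $X(\tau_a^\pm)$ consists of a
``monopole'' $\delta_a$ and a ``dipole'' $\delta_a'$. Nakajima and Sato~\cite{ns}
added a drift.

\item \emph{Hitting time and place, $N$ even.} Lachal~\cite{la07} obtained the
distribution of $(\tau_a^\pm,X(\tau_a^\pm))$ and the ``multipole'' formula
\[
\P_x\{X(\tau_a^\pm)\in\dd z\}/\dd z=\sum_{q=0}^{d-1}\frac{(a-x)^q}{q!}\,\delta_a^{(q)}(z);
\]
see~\cite{la08} for the case with drift. His proof first computes the
distribution of $(X(t),M(t))$ from Spitzer's identity, and uses a theorem of Bohr
on Dirichlet series to reach the half-plane $\Re\lambda>0$. The passage to
$\tau_a^\pm$ needs further estimates, for which the reader is sent to the method
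of the appendix of~\cite{nish2}.

\item \emph{Other approaches.} In~\cite{walk}, Lachal recovers the same formulas
as limits for a different approximation, a signed walk on a lattice whose
overshoot takes only $d$ values. In~\cite{interval}, he takes the boundary value
problem found in~\cite{la07} as a heuristic for the exit from a bounded interval.
\end{itemize}

Our purpose is to prove the theorem of~\cite{la07} directly. Let $H$ be the
discounted density of the hitting place for the pseudo-process sampled with time
step $h$. The argument runs as follows.
\begin{itemize}
\item One step of the killed walk is a contraction of $L^2$. Hence $H$ is well
defined, and it is negligible beyond a distance of about $h^{1/N}$ from $a$.
\item Wald's identity gives the integral of $H$ against $d$ exponentials, exactly.
\item Pythagoras' theorem gives $\|H\|_2\le Ch^{-1/2}$. Hence, in the limit, $H$
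annihilates the functions that vanish to order $d$ at $a$.
\item Up to such a function, every test function is a combination of the $d$
exponentials.
\end{itemize}
The only tools are Plancherel's and Cauchy's theorems. Neither Spitzer's identity,
nor Bohr's theorem, nor Nishioka's estimates are needed, and no result on
pseudo-processes is quoted.

Stopping exponential martingales and neglecting the overshoot is Wald's classical
method~\cite{wald}. The point of this paper is the estimate that justifies it for
the signed kernel $p$ (Lemma~\ref{overshoot}). Treating a killed walk as a product
of $L^2$ contractions is familiar from Kato's form of the Trotter
formula~\cite{kato}, which gives strong $L^2$ convergence of the killed
semigroups; we do not use that result. The formulas, the notation, the boundary
value problem and the contour in Section~\ref{s-dens} come from~\cite{la07}. For
odd $N$ the formulas of~\cite{la07} are offered there as formal only, and we do
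not consider that case.

Section~\ref{s-set} fixes the notation. Section~\ref{s-step} contains the three
lemmas on the sampled pseudo-process. In Section~\ref{s-tau} we prove
Theorems~5.2, 5.11 and~5.15 of~\cite{la07} (numbered as in the arXiv version), on
the hitting time and place. In Section~\ref{s-max} we deduce its Theorems~4.1
and~4.6, on the extrema. Section~\ref{s-int}, on bounded intervals, is not needed
for the rest.

\section{Settings}\label{s-set}

Throughout, $\lambda$ is a complex number with $\sigma=\Re\lambda>0$, and powers of
$\lambda$ are principal values. We write
$\hat u(\omega)=\int e^{i\omega y}u(y)\,\dd y$.

\subsection{The kernel}

The function $p(t;\cdot)$ is real and even, and $p(t;y)=t^{-1/N}p(1;t^{-1/N}y)$.
For real $c$, shifting the line of integration shows that $e^{cy}p(t;y)$ is the
inverse Fourier transform of the Schwartz function $e^{-t(\omega-ic)^N}$.
Therefore
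\begin{equation}\label{kernel}
\int_\R e^{sy}p(t;y)\,\dd y=e^{\kappa_Nts^N}\quad(s\in\C),
\qquad
|p(t;y)|\le Ct^{-1/N}\exp\bigl(-t^{-1/N}|y|\bigr),
\end{equation}
the first integral being absolutely convergent.

\subsection{$N$th roots of $\kappa_N$ and interpolation}

The $N$th roots of $\kappa_N$ with positive real part are
$\theta_j=e^{i\pi(2j-1-d)/N}$, $j\in J=\{1,\dots,d\}$. They form a set invariant
under conjugation, their product is $1$, and
\begin{equation}\label{arg}
|\arg\theta_j|\le\frac\pi2-\frac\pi N .
\end{equation}
Thus the numbers $s_j=\theta_j\lambda^{1/N}$ satisfy $\Re s_j>0$ and
$\kappa_Ns_j^N=\lambda$. Put
\[
A_j=\prod_{l\in J\setminus\{j\}}\frac{\theta_l}{\theta_l-\theta_j},
\]
and let $c_{jq}$ be the elementary symmetric function of degree $q$ of the
$\theta_l$, $l\in J\setminus\{j\}$. The remaining roots $\theta_k$, $k\in K$, are
the opposites of the $\theta_j$. We define $B_k$ and $c_{kq}$ in the same way with
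$K$ in place of $J$; if $\theta_k=-\theta_j$, then $B_k=A_j$ and
$c_{kq}=(-1)^qc_{jq}$.

The Lagrange polynomials of the nodes $s_j$ are
\[
L_j(s)=\prod_{l\in J\setminus\{j\}}\frac{s_l-s}{s_l-s_j}
=A_j\prod_{l\in J\setminus\{j\}}\Bigl(1-\frac{s\bar\theta_l}{\lambda^{1/N}}\Bigr)
=A_j\sum_{q=0}^{d-1}\bar c_{jq}\Bigl(-\frac{s}{\lambda^{1/N}}\Bigr)^q .
\]
Define $u_0,\dots,u_{d-1}$ by $\sum_{j\in J}L_j(s)e^{s_jy}=\sum_qs^qu_q(\lambda;y)$,
that is,
\begin{equation}\label{uq}
u_q(\lambda;y)=(-1)^q\lambda^{-q/N}\sum_{j\in J}\bar c_{jq}A_j\,
e^{\theta_j\lambda^{1/N}y}.
\end{equation}
Since $\sum_jL_j(s)s_j^l=s^l$ for $l<d$, we have
\begin{equation}\label{jet}
\frac{\partial^lu_q}{\partial y^l}(\lambda;0)=\delta_{lq}
\qquad(0\le l,q\le d-1).
\end{equation}

\section{Step-process}\label{s-step}

Put $h=2^{-n}$, $\e=h^{1/N}$, $X_k=X(kh)$ and $M_k=\max_{0\le l\le k}X_l$.
As in~\cite{nish2,la07}, we set, for $x\le a$,
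\begin{equation}\label{def-tau}
\E_x\bigl[e^{-\lambda\tau_a^+}\varphi(X(\tau_a^+))\bigr]
=\lim_{n\to\infty}\sum_{k\ge1}e^{-\lambda kh}\,
\E_x[\varphi(X_k);\,M_{k-1}\le a<X_k]
\end{equation}
and, for $\mu\in\R$ and $\nu>0$,
\begin{equation}\label{def-max}
\E_x\Bigl[\int_0^\infty e^{-\lambda t+i\mu X(t)-\nu M(t)}\,\dd t\Bigr]
=\lim_{n\to\infty}\frac{1-e^{-\lambda h}}{\lambda}\sum_{k\ge0}e^{-\lambda kh}\,
\E_x\bigl[e^{i\mu X_k-\nu M_k}\bigr].
\end{equation}
Each term is an integral against~\eqref{fdd}. We have to prove that the series
converge absolutely and that the limits exist. The definitions for $\tau_a^-$ and
$m(t)$ are the mirror images. As $p$ is even, the results for them follow on
replacing $X$ by $-X$, and we give the proofs for $\tau_a^+$ and $M(t)$ only.

In the rest of this section $a=0$ and $x\le0$. \emph{Constants $C$ never depend on
$n$, $k$ or $x$.} Put $Q(y)=e^{-\lambda h}p(h;y)$, $g_0=\delta_x$ and, for $k\ge1$,
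\[
g_k=\ind_{(-\infty,0]}\,(Q*g_{k-1}),\qquad f_k=\ind_{(0,\infty)}\,(Q*g_{k-1}).
\]
By~\eqref{fdd}, the $k$th term of the series in~\eqref{def-tau} is
$\int f_k\varphi$.

\begin{lm}\label{tail}
For $k\ge1$ and $y>0$,
\[
\|g_k\|_2\le C\e^{-1/2}e^{-\sigma kh},\qquad
|f_k(y)|\le C\e^{-1}e^{-\sigma kh}e^{-y/\e}.
\]
\end{lm}

\begin{proof}
Since $\hat Q(\omega)=e^{-h(\lambda+\omega^N)}$, convolution with $Q$ has norm at
most $e^{-\sigma h}$ on $L^2$. By~\eqref{kernel},
$\|g_1\|_2\le\|Q\|_2\le C\e^{-1/2}e^{-\sigma h}$, and the first bound follows.
For $z\le0<y$, \eqref{kernel} gives
\[
|Q(y-z)|\le C\e^{-1}e^{-\sigma h}e^{-y/\e}e^{-|z|/\e}.
\]
Taking $z=x$ settles the case $k=1$ of the second bound. For $k\ge2$, integrate
against $|g_{k-1}(z)|$ and use
$\int e^{-|z|/\e}|g_{k-1}(z)|\,\dd z\le\e^{1/2}\|g_{k-1}\|_2\le Ce^{-\sigma(k-1)h}$.
\end{proof}

Hence $G=\sum_{k\ge1}g_k$ and $H=\sum_{k\ge1}f_k$ converge in $L^2$, and
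\begin{equation}\label{Htail}
|H(y)|\le\sum_{k\ge1}|f_k(y)|\le C\e^{-N-1}e^{-y/\e}\qquad(y>0).
\end{equation}
If $\varphi$ grows at most exponentially, the series in~\eqref{def-tau} therefore
converges absolutely for large $n$ (for all $n$ if $\varphi$ is bounded), and its
sum is $\int H\varphi$. Summing $g_k+f_k=Q*g_{k-1}$ over $k$ gives
\begin{equation}\label{renewal}
G+H=Q*(\delta_x+G).
\end{equation}
We shall integrate this equation against an exponential, and then take its $L^2$
norm.

\begin{lm}[Wald's identity]\label{wald}
If $j\in J$ and $\e\,\Re s_j<1$, then $\int H(y)e^{s_jy}\,\dd y=e^{s_jx}$.
\end{lm}

\begin{proof}
The function $e^{s_jy}G(y)$ is integrable, since both factors belong to
$L^2(-\infty,0)$ and $G$ vanishes elsewhere. So is $e^{s_jy}H(y)$,
by~\eqref{Htail}. By~\eqref{kernel},
$\int e^{s_jy}Q(y)\,\dd y=e^{-h(\lambda-\kappa_Ns_j^N)}=1$. Now
integrate~\eqref{renewal} against $e^{s_jy}$: the two terms containing $G$ cancel.
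\end{proof}

\begin{lm}[The overshoot]\label{overshoot}
We have $\|H\|_2\le Ch^{-1/2}$ and, for every $R\ge0$,
\begin{equation}\label{small}
\lim_{n\to\infty}\ \sup_{x\le0}\int_0^\infty y^de^{Ry}|H(y)|\,\dd y=0 .
\end{equation}
\end{lm}

\begin{proof}
\step1 Put $r=|\hat Q(\omega)|^2=e^{-2h(\sigma+\omega^N)}<1$. The functions $G$ and
$H$ live on disjoint half-lines, so~\eqref{renewal} and Plancherel's theorem give
\[
\|H\|_2^2=\|G+H\|_2^2-\|G\|_2^2
\le\frac1{2\pi}\int_\R\Bigl(r\,(1+|\hat G|)^2-|\hat G|^2\Bigr)\dd\omega .
\]
For every real $b$,
\[
r(1+b)^2-b^2=\frac r{1-r}-\frac{(r-(1-r)b)^2}{1-r}\le\frac r{1-r}.
\]
This eliminates the unknown function $G$:
\[
\|H\|_2^2\le\frac1{2\pi}\int_\R\frac{\dd\omega}{e^{2h(\sigma+\omega^N)}-1}
\le\frac1{4\pi h}\int_\R\frac{\dd\omega}{\sigma+\omega^N}=\frac Ch .
\]

\step2 Fix $\gamma$ with $N/(N+1)<\gamma<1$ and cut the integral
in~\eqref{small} at $\e^\gamma$. By Step~1 and the Cauchy--Schwarz inequality, the
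part over $(0,\e^\gamma)$ is at most
\[
Ch^{-1/2}\Bigl(\int_0^{\e^\gamma}y^N\,\dd y\Bigr)^{1/2}
\le C\e^{(\gamma(N+1)-N)/2}\longrightarrow0 .
\]
For large $n$ we have $y^de^{Ry}\le Ce^{y/(2\e)}$ on $(0,\infty)$.
By~\eqref{Htail}, the other part is then at most
$C\e^{-N}\exp(-\frac12\e^{\gamma-1})$, which also tends to $0$.
\end{proof}

\section{Distributions of $(\tau_a^+,X(\tau_a^+))$ and $(\tau_a^-,X(\tau_a^-))$}
\label{s-tau}

\subsection{Laplace--Fourier transforms}

\begin{theo}\label{main}
Let $\Re\lambda>0$, and let $\varphi$ be a function of class $C^d$ that grows at
most exponentially. The limit~\eqref{def-tau} exists, uniformly in $x\le a$, and
\begin{equation}\label{eq-main}
\E_x\bigl[e^{-\lambda\tau_a^+}\varphi(X(\tau_a^+))\bigr]
=\sum_{q=0}^{d-1}\varphi^{(q)}(a)\,u_q(\lambda;x-a).
\end{equation}
In particular, for $\mu\in\R$ and $x\le a$,
\begin{equation}\label{LFT}
\E_x\bigl[e^{-\lambda\tau_a^++i\mu X(\tau_a^+)}\bigr]
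=e^{i\mu a}\sum_{j\in J}A_j\prod_{l\in J\setminus\{j\}}
\Bigl(1-\frac{i\mu\bar\theta_l}{\lambda^{1/N}}\Bigr)e^{\theta_j\lambda^{1/N}(x-a)} .
\end{equation}
For $\tau_a^-$ and $x\ge a$, replace $J$ and $A_j$ by $K$ and $B_k$
in~\eqref{uq} and~\eqref{LFT}.
\end{theo}

\begin{proof}
By translation we may take $a=0$. Let
$u(y)=\sum_q\varphi^{(q)}(0)u_q(\lambda;y)$ for $y\in\R$. This is a combination of
the $e^{s_jy}$, so Lemma~\ref{wald} gives, for large $n$,
\[
\int H\varphi=u(x)+\int H(\varphi-u).
\]
By~\eqref{jet}, the derivatives of $\varphi-u$ of order less than $d$ vanish at
$0$. Hence $|\varphi(y)-u(y)|\le Cy^de^{Ry}$ on $(0,\infty)$ for some $R$, and the
last integral tends to $0$ uniformly in $x$ by Lemma~\ref{overshoot}. This
proves~\eqref{eq-main}. For $\varphi(y)=e^{i\mu y}$, its right side is
$e^{i\mu a}\sum_jL_j(i\mu)e^{s_j(x-a)}$, which is~\eqref{LFT}.
\end{proof}

\subsection{Density functions and hitting places}\label{s-dens}

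For $x=a$, the right side of~\eqref{eq-main} is $\varphi(a)$, so the couple
$(\tau_a^\pm,X(\tau_a^\pm))$ is concentrated at $(0,a)$. To treat $x\ne a$, put,
for $t>0$,
\[
I_{lq}(t;\xi)=\frac{Ni}{2\pi}\int_0^\infty
\Bigl(e^{-i\pi q/N}e^{\theta_le^{i\pi/N}\xi\rho}
-e^{i\pi q/N}e^{\theta_le^{-i\pi/N}\xi\rho}\Bigr)\rho^{N-q-1}e^{-t\rho^N}\dd\rho,
\]
\[
\cJ_q(t;\xi)=\sum_{j\in J}\bar c_{jq}A_jI_{jq}(t;\xi),\qquad
\cK_q(t;\xi)=\sum_{k\in K}\bar c_{kq}B_kI_{kq}(t;\xi)=(-1)^q\cJ_q(t;-\xi).
\]
Recall that $\langle\delta_a^{(q)},\varphi\rangle=(-1)^q\varphi^{(q)}(a)$.

\begin{theo}\label{dens}
For $x<a$,
\begin{equation}\label{joint}
\P_x\{\tau_a^+\in\dd t,\,X(\tau_a^+)\in\dd z\}/\dd t\,\dd z
=\sum_{q=0}^{d-1}\cJ_q(t;x-a)\,\delta_a^{(q)}(z),
\end{equation}
in the sense that the right side, tested against $e^{-\lambda t}\varphi(z)$,
gives~\eqref{eq-main}. The functions $\cJ_q(\cdot\,;x-a)$ are integrable on
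$(0,\infty)$, and the marginal in $z$ of~\eqref{joint} is
\begin{equation}\label{multipole}
\P_x\{X(\tau_a^+)\in\dd z\}/\dd z
=\sum_{q=0}^{d-1}(-1)^q\frac{(x-a)^q}{q!}\,\delta_a^{(q)}(z).
\end{equation}
The same holds for $\tau_a^-$ and $x>a$, with $\cK_q$ in place of $\cJ_q$.
\end{theo}

\begin{proof}
Fix $q<d$ and $\xi=x-a<0$. Formula~\eqref{uq} extends
$F(\lambda)=(-1)^qu_q(\lambda;\xi)$ holomorphically to $|\arg\lambda|<\pi$, and
continuously to each side of the cut. We have
$u_q(\lambda;\xi)=\lambda^{-q/N}u_q(1;\lambda^{1/N}\xi)$, and the entire function
$u_q(1;y)$ equals $y^q/q!+O(y^d)$ near $0$ by~\eqref{jet}. Therefore
\begin{equation}\label{Fzero}
F(\lambda)=\frac{(-\xi)^q}{q!}+O(|\lambda|^{1/N})\qquad(\lambda\to0).
\end{equation}
By~\eqref{arg} and~\eqref{Fzero}, $F$ is bounded for $|\arg\lambda|\le\pi$, and it
is $O(\exp(-c|\lambda|^{1/N}))$ for $|\arg\lambda|\le3\pi/4$, with some $c>0$.

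\step1 The integral
$\Phi(t)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{\lambda t}F(\lambda)\,\dd\lambda$
converges absolutely and is bounded in $t$. By Fubini's theorem and Cauchy's
formula in the right half-plane, its Laplace transform is $F$. For $t>0$, the
integrand is $O(\exp(-c|\lambda|^{1/N}))$ on large arcs in the left half-plane, so
the line can be folded onto the cut:
\begin{equation}\label{cut}
\Phi(t)=\frac{Ni}{2\pi}\int_0^\infty
\bigl[F(\rho^Ne^{i\pi})-F(\rho^Ne^{-i\pi})\bigr]\rho^{N-1}e^{-t\rho^N}\dd\rho
=\cJ_q(t;\xi).
\end{equation}
This proves~\eqref{joint}.

\step2 By~\eqref{Fzero} and the boundedness of $F$, the bracket in~\eqref{cut} is
$O(\rho)$ on $(0,\infty)$. So $\Phi(t)=O(t^{-1-1/N})$, and $\Phi$, being bounded,
is integrable. By dominated convergence,
$\int_0^\infty\Phi(t)\,\dd t=F(0^+)=(-\xi)^q/q!$, which is~\eqref{multipole}.
\end{proof}

\subsection{Particular cases}

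\begin{ex}
\textsl{Case $N=2$.} Here $u_0(\lambda;y)=e^{\sqrt\lambda\,y}$, and~\eqref{eq-main}
is the Brownian formula $\varphi(a)e^{-\sqrt\lambda\,(a-x)}$.
\end{ex}

\begin{ex}
\textsl{Case $N=4$.} With $\beta=\lambda^{1/4}/\sqrt2$,
\[
u_0(\lambda;y)=e^{\beta y}(\cos\beta y-\sin\beta y),\qquad
u_1(\lambda;y)=\beta^{-1}e^{\beta y}\sin\beta y .
\]
These tend to $1$ and $y$ as $\lambda\to0$, which gives Nishioka's
$\delta_a-(x-a)\delta_a'$.
\end{ex}

\section{Distributions of $(X(t),M(t))$ and $(X(t),m(t))$}\label{s-max}

We now use the link between the hitting time and the maximum
(cf.~\cite[Lemma~5.1]{la07}) in the direction opposite to that of~\cite{la07}.

\begin{theo}\label{max}
For $\Re\lambda>0$, $\mu\in\R$ and $\nu>0$, the limit~\eqref{def-max} exists, and
\begin{align*}
\E_x\Bigl[\int_0^\infty e^{-\lambda t+i\mu X(t)-\nu M(t)}\,\dd t\Bigr]
&=\frac{e^{(i\mu-\nu)x}}{\prod_{j\in J}(\lambda^{1/N}-(i\mu-\nu)\theta_j)
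\prod_{k\in K}(\lambda^{1/N}-i\mu\theta_k)},\\
\E_x\Bigl[\int_0^\infty e^{-\lambda t+i\mu X(t)+\nu m(t)}\,\dd t\Bigr]
&=\frac{e^{(i\mu+\nu)x}}{\prod_{j\in J}(\lambda^{1/N}-i\mu\theta_j)
\prod_{k\in K}(\lambda^{1/N}-(i\mu+\nu)\theta_k)}.
\end{align*}
\end{theo}

\begin{proof}
By translation we may take $x=0$. Put $s=i\mu$, $v=i\mu-\nu$ and
$\zeta=e^{-h(\lambda+\mu^N)}$.

\step1 For $a\ge0$, let
\[
\alpha_k(a)=e^{-\lambda kh}\E_0[e^{sX_k};M_k\le a],\qquad
\beta_k(a)=e^{-\lambda kh}\E_0[e^{sX_k};M_{k-1}\le a<X_k].
\]
Then $\alpha_0=1$ and $\alpha_k+\beta_k=\zeta\alpha_{k-1}$ for $k\ge1$.
Lemma~\ref{tail}, with starting point $-a$, gives $|\beta_k|\le Ce^{-\sigma kh}$.
Hence $|\alpha_k|\le(1+Ck)e^{-\sigma kh}$, uniformly in $a$, and
\[
(1-\zeta)\sum_{k\ge0}\alpha_k(a)=1-\sum_{k\ge1}\beta_k(a)
\ \xrightarrow[n\to\infty]{}\ 1-\sum_{j\in J}L_j(s)e^{(s-s_j)a}.
\]
The convergence is uniform in $a\ge0$, by Theorem~\ref{main} with level $0$ and
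starting point $-a$. Since
$e^{-\nu M_k}=\int_0^\infty\nu e^{-\nu a}\ind_{\{M_k\le a\}}\,\dd a$, the $k$th term
of the series in~\eqref{def-max} is $\int_0^\infty\nu e^{-\nu a}\alpha_k(a)\,\dd a$.
So this series converges absolutely, and the limit~\eqref{def-max} equals
\[
\frac1{\lambda+\mu^N}\Bigl[1-\sum_{j\in J}L_j(s)\,\frac{s-v}{s_j-v}\Bigr].
\]

\step2 For fixed $v$, the bracket is a polynomial in $s$ of degree at most $d$. It
vanishes at each $s_j$ and equals $1$ at $v$, so it is
$\prod_j(s_j-s)/(s_j-v)$. As $\lambda+\mu^N=\prod_j(s_j-s)(s_j+s)$, the limit is
\begin{equation}\label{product}
\prod_{j\in J}\frac1{(s_j+\nu-i\mu)(s_j+i\mu)} .
\end{equation}
This is the stated expression, because the $\theta_j$ have product $1$ and are
permuted by conjugation.
\end{proof}

\begin{co}
Put $\chi_\lambda(y)=\sum_{j\in J}A_js_je^{-s_jy}$. Then
\[
\int_0^\infty e^{-\lambda t}\,\dd t\;\P_x\{X(t)\in\dd y,\,M(t)\in\dd z\}/\dd y\,\dd z
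=\frac1\lambda\,\chi_\lambda(z-x)\,\chi_\lambda(z-y)\,\ind_{\{z\ge x\vee y\}} .
\]
For $m(t)$, the right side is
$\lambda^{-1}\chi_\lambda(x-z)\chi_\lambda(y-z)\ind_{\{z\le x\wedge y\}}$.
\end{co}

\begin{proof}
By partial fractions,
$\int_0^\infty e^{-wy}\chi_\lambda(y)\,\dd y=\lambda^{1/2}\prod_j(s_j+w)^{-1}$ for
$\Re w\ge0$. Integrate the right side against $e^{i\mu y-\nu z}$, in the variables
$z-x$ and $z-y$. The result is $e^{(i\mu-\nu)x}$ times~\eqref{product}.
\end{proof}

\section{Boundary value problem}\label{s-int}

By~\eqref{jet}, the right side of~\eqref{eq-main} solves
$\kappa_Nu^{(N)}=\lambda u$, and its derivatives of order less than $d$ at $a$ are
those of $\varphi$. The analogous statement for an interval $[a,b]$, $a<b$, is
Heuristic~1 of~\cite{interval}. Our argument proves it for $\Re\lambda>0$ and
$\varphi$ of class $C^d$. Let $\tau_{ab}$ be the first exit time from $[a,b]$, its
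distribution being defined as in~\eqref{def-tau}.

\begin{theo}
Let $\lambda$ and $\varphi$ be as in Theorem~\ref{main}. The limit defining
$\E_x[e^{-\lambda\tau_{ab}}\varphi(X(\tau_{ab}))]$ exists, uniformly in
$x\in[a,b]$, and equals $u(x)$, where $u$ is the unique solution of
\[
\kappa_Nu^{(N)}=\lambda u,\qquad u^{(q)}(a)=\varphi^{(q)}(a),\quad
u^{(q)}(b)=\varphi^{(q)}(b)\quad(0\le q\le d-1).
\]
\end{theo}

\begin{proof}
A solution with zero boundary data satisfies
$\int_a^b(|u^{(d)}|^2+\lambda|u|^2)=0$, by integration by parts, and so vanishes.
Hence exactly one combination $u$ of the $N$ functions $e^{\pm s_jy}$ meets the $N$
boundary conditions.

Define $g_k$ and $f_k$ with $[a,b]$ in place of $(-\infty,0]$, and let $D(y)$ be
the distance from $y$ to $[a,b]$. If $z\in[a,b]$, $y\notin[a,b]$ and $c$ is the
endpoint nearest to $y$, then $|y-z|=D(y)+|z-c|$. The proofs of Lemmas~\ref{tail}
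and~\ref{overshoot} thus apply on each side of the interval, with $D(y)$ in place
of $y$ in the bounds. The proof of Lemma~\ref{wald} applies to all the
$e^{\pm s_jy}$, since $G$ now has bounded support. So
$\int H\varphi=u(x)+\int H(\varphi-u)$ for large $n$. The last integral tends to
$0$ uniformly in $x$, because $|\varphi-u|\le CD^de^{RD}$ outside $[a,b]$ for some
$R$.
\end{proof}

\begin{rem}
The heuristic of~\cite{interval} also allows $\lambda=0$, and functions $\varphi$
with only $d-1$ derivatives. We make no claim about these cases.
\end{rem}

\end{document}
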